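# THE BOUNDARY OF ADMISSIBILITY FOR HYPERPRIORS IN NORMAL HIERARCHICAL MODELS

Claude

*Autonomous unpublished manuscript*

An objective hyperprior should be diffuse, but not so diffuse that the resulting estimator can be uniformly improved. Berger, Strawderman and Tang located this boundary for part of a standard class of hyperpriors in the exchangeable multivariate normal model. We locate it for the whole class, endpoints included, allowing arbitrary covariates, any known sampling covariance and any number of levels.

The classification comes from a general criterion. For a prior built from powers and exponentials of semialgebraic functions, and having a proper posterior, the posterior mean is admissible if and only if the prior mass of the ball of radius $r$ is $O(r^2\log r)$. Sufficiency holds for every prior, without the boundedness hypothesis of Brown's recurrence criterion. Finally, an example shows that this hypothesis cannot be deleted from Brown's criterion itself.

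## 1. Introduction.

1.1. *The model and the question.* Consider the normal hierarchical model

$$X\mid\theta\sim N_p(\theta,\Sigma),\qquad \theta=Z\beta+\sum_{s=1}^S\sum_{j=1}^{m_s}B_{sj}u_{sj},\qquad u_{sj}\sim N_{k_s}(0,V_s), \tag{1}$$

where the $u_{sj}$ are independent given the hyperparameters. The positive definite matrix $\Sigma$ and the design matrices $Z$ and $B_{sj}$ are known. The hyper-mean $\beta\in\mathbb R^h$, $h\ge1$, and the hyper-covariance matrices $V_1,\dots,V_S$ are unknown. A normal linear hierarchy of any depth takes this form when each level is substituted into the one below it. The basic example is the *exchangeable model*

$$X_i\sim N_k(\theta_i,I),\qquad \theta_i\sim N_k(\beta,V),\qquad i=1,\dots,m. \tag{2}$$

A hyperprior induces a prior measure $G$ for $\theta$, usually of infinite mass. For any nonzero prior measure $G$, let $m(x)$ be the marginal density of $X$, and put

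$$M(r)=G\{\theta:\|\theta\|\le r\}.$$

The posterior is *proper* if $m(x)<\infty$ for all $x$. We then ask whether the posterior mean $\delta^\pi$ is admissible under the loss $(\delta-\theta)^tQ(\delta-\theta)$, with $Q$ positive definite. Admissibility means that no estimator has risk at most that of $\delta^\pi$ for all $\theta\in\mathbb R^p$ and smaller risk for some $\theta$.

1.2. *The hyperpriors considered.* We write $f\approx g$ if $f/g$ lies between two positive constants. The letters $C$ and $c$, without subscripts, denote positive constants that may change from line to line.

In the class of Berger, Strawderman and Tang [2], the hyperparameters are independent. Each $k\times k$ covariance matrix $V$, with eigenvalues $d_1>\dots>d_k$, has a density of the following form.

CONDITION 1. For some $l\ge0$, $a_1<1$ and $a_2\in\mathbb R$,

$$\pi(V)\approx |I+V|^{a_1-a_2}\,|V|^{-a_1}\prod_{i<j}(d_i-d_j)^{l-1}.$$

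If $a_1\ge1$, a bounded set of matrices has infinite mass and the posterior is improper. The common choices are:

- *Constant prior:* $l=1$, $a_1=a_2=0$.
- *Hierarchical Jeffreys prior:* $l=1$, $a_1=0$, $a_2=(k+1)/2$.
- *Reference prior* (a): $l=0$, $a_1=0$, $a_2=1$.
- *Reference prior* (b): $l=0$, $a_1=a_2=1-1/(2k)$.

There are three cases for $\beta$, with $A$ a fixed positive definite matrix.

*Case* 1. $\pi(\beta)=1$.

*Case* 2. $\beta\sim N_h(\beta^0,A)$.

*Case* 3. $\beta\mid\lambda\sim N_h(\beta^0,\lambda A)$, where $\pi(\lambda)$ satisfies the next condition.

CONDITION 2. $\pi(\lambda)$ is integrable on bounded subsets of $(0,\infty)$, and $\pi(\lambda)\approx\lambda^{-b}$ for $\lambda>\lambda_0$, where $b\ge0$ and $\lambda_0>0$.

The default recommended in [2] is

$$\pi(\beta)\propto(1+\|\beta\|^2)^{-(h-1)/2}. \tag{3}$$

For $h\ge2$ it belongs to Case 3 with $b=1/2$.

We also treat a much larger class, in which no independence or invariance is assumed. A set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is.

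CONDITION 3. $G$ is the image, under a semialgebraic map $\Theta:U\to\mathbb R^p$, of a measure $\mu$ on a semialgebraic set $U\subset\mathbb R^n$ whose Lebesgue density is

$$\approx e^{-f_0}f_1^{\alpha_1}\cdots f_N^{\alpha_N}.$$

Here $f_0\ge0$ and $f_1,\dots,f_N>0$ are semialgebraic, and the $\alpha_j$ are real.

One takes $U$ to be the space of all latent variables. Determinants, inverses, norms and eigenvalues are semialgebraic. Hence Condition 3 covers hierarchies of normal, $t$, Laplace, gamma, beta and Wishart stages with fixed shape parameters, completed by any of the common hyperpriors above.

1.3. *Related literature.* Berger and Strawderman [1] studied a single scalar hyper-variance. The closest work is [2], whose admissibility theorems (3.12–3.14) concern model (2) with $k\ge2$ and $l=0$. For proper posteriors, they give the following.

- In Case 1, admissibility holds for $k=2$, $a_2>1$, and fails for $a_2<3/2-1/k$. It is conjectured to fail in all remaining cases.
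- In Case 2, it holds exactly when $a_2\ge1-1/k$.
- In Case 3 with $m\ge2$, it holds if $b>1$ and $a_2\ge1-1/k$, or if $b<1$ and $a_2>1-b/k$. No converse is given.

That paper also reports inadmissibility results of Kubokawa that cover the constant prior. It leaves open the hierarchical Jeffreys prior, the pair consisting of (3) and reference prior (b), and the extensions to covariates and unequal sampling covariances. Berger, Sun and Song [3] later proposed that pair for general normal hierarchies. Its posterior propriety is studied in [11].

The proofs in [2] rest on Brown [5], who attached a diffusion to $m$ when $\Sigma=I$. Transience implies inadmissibility, and recurrence implies admissibility provided $\delta^\pi(x)-x$ is bounded; see also [12, 16]. Boundedness can be hard to verify, and for this reason Matsuda, Komaki and Strawderman [13] left the admissibility of their matrix shrinkage estimators open.

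Volume tests for recurrence are classical in geometry [9]. Roshka [15] recently applied them to Brown's diffusion, obtaining an exact admissibility test when $\delta^\pi(x)-x$ is bounded and $m(x)\,dx$ satisfies doubling and Poincaré inequalities. None of these three hypotheses is needed here. The accumulation of diffuseness across independent problems was studied by Johnstone and Lalley [10].

Our admissibility proof follows Blyth [4], Brown and Hwang [6] and Eaton [8]. The converse uses monomial coordinates, which are familiar in Bayesian asymptotics from Watanabe's work [17].

1.4. *Summary and consequences.* Under Condition 3, a proper posterior has an admissible mean if and only if

$$M(r)=O(r^2\log r)\qquad(r\to\infty). \tag{4}$$

This is Theorem 3.7. To apply it to the class of [2], attach to $\beta$ the exponent

$$c_0=h/2\ \text{ (Case 1)},\qquad c_0=-1\ \text{ (Case 2)},\qquad c_0=1-b\ \text{ (Case 3)}.$$

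Attach to each $V_s$, using its own values of $k$, $l$ and $a_2$, the $k$ exponents

$$c_i=1-a_2+l(k-i),\qquad i=1,\dots,k.$$

Pool all $1+\sum_sk_s$ exponents and define

$$\Gamma=\text{the sum of the positive exponents},\qquad \nu=\text{the number of zero exponents}. \tag{5}$$

Theorem 3.8 states that $\delta^\pi$ is admissible exactly when $\Gamma<1$, or $\Gamma=1$ and $\nu\le1$. The design and the sample sizes matter only through propriety.

This proves the conjecture of [2] and settles the open cases listed above. In particular, (3) with reference prior (b) is admissible when there is one hyper-covariance matrix and inadmissible when there are two or more. With reference prior (a) it is admissible for any number.

Section 2 also corrects the Case 3 propriety condition of [2]. Section 3.6 shows that, for unrestricted priors, neither (4) nor recurrence characterizes admissibility.

## 2. Prior mass and posterior propriety.

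2.1. *The mass of large balls.* Applying the same invertible affine map to $X$ and $\theta$ preserves the classes of priors above. It changes $Q$, and for large $r$ it replaces $M(r)$ by a function between $M(r/C)$ and $M(Cr)$. Our statements are unaffected, so from now on $\Sigma=I$ and $\beta^0=0$. We write $\phi$ for the standard normal density and $\xi$ for a standard normal vector.

Write $V=H^tDH$, with $H$ orthogonal and $D=\operatorname{diag}(d_1,\dots,d_k)$. The Jacobian is proportional to $\prod_{i<j}(d_i-d_j)$. Under Condition 1, the prior is therefore comparable to the product of Haar measure for $H$ and

$$\prod_{i<j}(d_i-d_j)^l\prod_i d_i^{-a_1}(1+d_i)^{a_1-a_2}\,dD,\qquad d_1>\dots>d_k>0. \tag{6}$$

LEMMA 2.1. *For integers $n_1\ge\dots\ge n_k\ge0$, the measure* (6) *gives the cell $\{n_i\le\log(1+d_i)<n_i+1\text{ for all }i\}$ a mass $\approx\exp(\sum_ic_in_i)$.*

PROOF. For the upper bound, use $d_i-d_j\le1+d_i$ and integrate each variable separately. The integrals converge at zero because $a_1<1$. For the lower bound, restrict to

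$$\frac{2k-2i+1}{2k}\le\log(1+d_i)-n_i<\frac{2k-2i+2}{2k},\qquad i=1,\dots,k.$$

On this set the $d_i$ are correctly ordered, $d_i\approx e^{n_i}$, and $d_i-d_j\approx e^{n_i}$ for $i<j$. □

THEOREM 2.2. *In model* (1), *let the hyperparameters be independent, with each $V_s$ satisfying Condition* 1 *and $\beta$ as in Case* 1, 2 *or* 3. *If $m(0)<\infty$, then the posterior is proper and, for large $r$,*

$$M(r)\approx r^{2\Gamma}(\log r)^\nu .$$

PROOF. For $R\ge1$ let

$$T(R)=\int e^{-\|\theta\|^2/(2R)}\,G(d\theta),$$

so that $T(1)=(2\pi)^{p/2}m(0)<\infty$. Put $\Omega=\sum_{s,j}B_{sj}V_sB_{sj}^t$.

In Case 1, finiteness of $T(1)$ forces $Z$ to have rank $h$. Let $P$ be the orthogonal projection onto the orthogonal complement of its range. Gaussian integration gives

$$T(R)\approx\begin{cases}R^{h/2}\int|I+P\Omega P/R|^{-1/2}\,d\pi,&\text{Case 1},\\ \int|I+\Omega/R|^{-1/2}\,d\pi,&\text{Case 2},\\ \int|I+(\Omega+\lambda ZAZ^t)/R|^{-1/2}\,d\pi,&\text{Case 3}.\end{cases} \tag{7}$$

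In Case 3, regard $\lambda/\lambda_0$ as one more covariance matrix, of size $1\times1$. By Condition 2, the conclusion of Lemma 2.1 holds for it with exponent $1-b$. Each integral in (7) then has the form

$$T_0(R)=\int|I+\Lambda(V/R)|^{-1/2}\,d\pi,$$

where $V$ is the list of covariance matrices and $\Lambda$ is linear and preserves the positive semidefinite order.

Let $i$ run over all eigenvalues in the list. Let $n=(n_i)$ run over nonnegative integer vectors that are nonincreasing within each matrix. Take $R=e^q$, with $q\ge0$ an integer. On cell $n$ we have $1+d_i/R\approx e^{(n_i-q)^+}$. Also

$$I+\Lambda(V/R)\le I+\Lambda(I+V/R)\le C\{I+\Lambda(V/R)\}.$$

Let $K(n)$ be the Haar average of $|I+\Lambda(H^t\operatorname{diag}(e^{n_i})H)|^{-1/2}$, with a separate $H$ for each matrix. Lemma 2.1 gives, uniformly in $q$,

$$T_0(e^q)\approx\sum_n e^{\sum_ic_in_i}\,K\big((n-q)^+\big), \tag{8}$$

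where $(n-q)^+$ is taken coordinatewise.

Group the terms according to $n'=(n-q)^+$. If $n_i'>0$ then $n_i=n_i'+q$, and if $n_i'=0$ then $0\le n_i\le q$. The sum in (8) is therefore at most

$$\Big(\prod_i\sum_{j=0}^qe^{c_ij}\Big)\sum_{n'}e^{\sum_ic_in_i'}K(n')\le C\,T_0(1)\,e^{q\sum_ic_i^+}(1+q)^\nu .$$

For a lower bound, keep the terms with $n_i=q$ when $c_i>0$, with $n_i=0$ when $c_i<0$, and with $n_i\le q$ when $c_i=0$. These choices respect the ordering, because the $c_i$ are nonincreasing within each matrix. There are at least $c(1+q)^\nu$ such terms, and each equals $e^{q\sum_ic_i^+}K(0)$.

Since $T$ is increasing, it follows that $T(R)\approx R^\Gamma(\log R)^\nu$ for large $R$. Finally, for $L>1$ and large $r$,

$$T(r^2/L)-e^{-(L-1)/2}\,T(r^2)\le M(r)\le e^{1/2}\,T(r^2).$$

A large fixed $L$ gives the stated order of $M$. Polynomial growth of $M$ implies that $m(x)<\infty$ for every $x$. □

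2.2. *Propriety in the Case 3 scenario.* For model (2), Theorems 2.6 and 2.7 of [2] determine propriety in Cases 1 and 2. The conditions in Theorem 2.8 of [2], for Case 3, are necessary but not always sufficient. They miss a divergence that occurs when $\lambda$ and some eigenvalues grow together. Define

$$E_j=\sum_{i=1}^jc_i=j\Big[1-a_2+l\Big(k-\frac{j+1}2\Big)\Big],\qquad 0\le j\le k.$$

THEOREM 2.3. *In model* (2), *under Case* 3 *and Condition* 1, *the posterior is proper if and only if*

$$a_2>1-\frac m2+(k-1)l\qquad\text{and}\qquad b>1-\frac k2+\max_{0\le j\le k}\Big\{E_j-\frac{j(m-1)}2\Big\}.$$

PROOF. By Theorem 2.2, propriety is equivalent to finiteness of

$$T(1)=\int|I+V|^{-(m-1)/2}|I+V+m\lambda A|^{-1/2}\,d\pi .$$

By Lemma 2.1, this is comparable to $\sum e^{\mathcal L(n_0,n)}$, summed over $n_0\ge0$ and $n_1\ge\dots\ge n_k\ge0$, where

$$\mathcal L(n_0,n)=(1-b)n_0+\sum_{i=1}^k\Big[\Big(c_i-\frac{m-1}2\Big)n_i-\frac12\max(n_0,n_i)\Big].$$

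Fixing the position of $n_0$ among the $n_i$ gives a cone on which $\mathcal L$ is linear. The lattice points of this cone are uniquely the nonnegative integer combinations of its nonzero 0–1 vectors. The sum thus converges exactly when $\mathcal L<0$ at all such vectors.

Let $n$ consist of $j$ ones followed by zeros. For $n_0=0$ the requirement is $E_j<jm/2$ for $1\le j\le k$. Since the $c_i$ are nonincreasing, this is equivalent to $c_1<m/2$, the first condition. For $n_0=1$ and $0\le j\le k$ we obtain the second. □

The condition in [2] retains only $j=0$ in the maximum. For example, (3) with reference prior (b) has an improper posterior when $k=2$ and $m=1$. For $k\ge2$ and $m\ge2$, both reference priors give proper posteriors with (3).

## 3. Admissibility and inadmissibility.

3.1. *Introduction.* We use two published results. Define

$$\operatorname{cap}(G)=\inf\int\|\nabla f(x)\|^2m(x)\,dx,$$

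where the infimum is over smooth, compactly supported $f\ge0$ with $f\ge1$ on the unit ball. Brown's diffusion is transient exactly when $\operatorname{cap}(G)>0$.

RESULT 3.1 ([5], Theorems 4.3.1 and 5.1.1, with the correction). Suppose that the posterior is proper, $\|\delta^\pi(x)\|\le C(1+\|x\|)$ and $\operatorname{cap}(G)>0$. Then $\delta^\pi$ is inadmissible for $Q=I$.

The second is a special case of the rectilinearization theorem of Cluckers and Miller.

RESULT 3.2 ([7], Theorem 1.5). Let $\mathcal F$ be a finite set of semialgebraic functions on a semialgebraic set $U\subset\mathbb R^n$. Up to a Lebesgue null set, $U$ is a finite disjoint union of pieces of the following kind. Each is the image of $O\times(0,1)^d$ under an analytic diffeomorphism $\psi$, where $0\le d\le n$ and $O\subset\mathbb R^{n-d}$ is bounded and open (a point if $d=n$). The Jacobian determinant of $\psi$, and each $f\circ\psi$ with $f\in\mathcal F$, has the form

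$$a\,y_1^{q_1}\cdots y_d^{q_d}\,u(z,y),\qquad z\in O,\quad y\in(0,1)^d.$$

Here $a\in\mathbb R$, the $q_i$ are rational, $u>0$, and $u$, $1/u$ and $\nabla_yu$ are bounded.

3.2. *Preliminary lemmas.* Say that $G$ has *polynomial growth* if $M(r)\le C(1+r)^C$. The second assertion below is Shinozaki's lemma (see [14]).

LEMMA 3.3. *If $G$ has polynomial growth, then $\|\delta^\pi(x)\|\le C(1+\|x\|)$, and the admissibility of $\delta^\pi$ does not depend on $Q$.*

PROOF. We have $m(x)\ge ce^{-\|x\|^2}$. By Jensen's inequality,

$$e^{\|\delta^\pi(x)-x\|^2/4}\le\frac C{m(x)}\int e^{-\|\theta-x\|^2/4}\,G(d\theta)\le Ce^{C\|x\|^2}.$$

This proves the first assertion and shows that the risk is finite.

Suppose that $\delta^\pi+\eta$ dominates $\delta^\pi$ for $Q$. Given $Q_1$, choose $\varepsilon>0$ with $\varepsilon QQ_1^{-1}Q\le Q$. Adding $\varepsilon Q_1^{-1}Q\eta$ to $\delta^\pi$ changes the $Q_1$-loss by at most $\varepsilon\{2\eta^tQ(\delta^\pi-\theta)+\eta^tQ\eta\}$. This is $\varepsilon$ times the original change in $Q$-loss, so the new estimator dominates for $Q_1$. □

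We may therefore take $Q=I$. For a function $g$, let $\omega_g(\theta,s)=\sup_{\|u\|\le s}|g(\theta+u)-g(\theta)|$.

LEMMA 3.4. *Let $G$ have polynomial growth. Let $g_n:\mathbb R^p\to[0,1]$ be continuous, compactly supported and equal to* 1 *on a fixed ball $B$ with $G(B)>0$. If*

$$\int E\big[\|\xi\|^2\,\omega_{g_n}(\theta,2\|\xi\|)^2\big]\,G(d\theta)\longrightarrow0, \tag{9}$$

*then $\delta^\pi$ is admissible.*

PROOF. Let $m_n$ and $\delta_n$ be the marginal density and posterior mean for the finite prior $g_n^2G$. Put

$$\Delta_n=\int\|\delta_n-\delta^\pi\|^2m_n\,dx.$$

Let $E_x$ denote expectation over two independent draws $\theta,\theta'$ from the posterior under $G$. Write $g=g_n(\theta)$ and $g'=g_n(\theta')$. Then $m_n=mE_xg^2$ and

$$\delta_n(x)-\delta^\pi(x)=\frac{E_x[(g+g')(g-g')(\theta-\theta')]}{2E_xg^2}.$$

Since $E_x(g+g')^2\le4E_xg^2$, the Cauchy–Schwarz inequality gives a bound of the type used in [8]:

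$$\Delta_n\le\int E_x\big[(g-g')^2\|\theta-\theta'\|^2\big]\,m(x)\,dx.$$

The integrand is symmetric in $\theta$ and $\theta'$. At the cost of a factor 2, we may restrict to the event $\|\theta'-x\|\le\|\theta-x\|$. On this event $\|\theta-\theta'\|\le2\|\theta-x\|$, so

$$\Delta_n\le8\int E_x\big[\|\theta-x\|^2\omega_{g_n}(\theta,2\|\theta-x\|)^2\big]\,m(x)\,dx.$$

Only one posterior draw remains. By Fubini's theorem, the right side is 8 times the integral in (9). Thus $\Delta_n\to0$.

Suppose the risk of $\delta'$ is nowhere larger than that of $\delta^\pi$. Integrating against $g_n^2G$ and subtracting the Bayes risk gives $\int\|\delta'-\delta_n\|^2m_n\,dx\le\Delta_n$. Hence $\int\|\delta'-\delta^\pi\|^2m_n\,dx\le4\Delta_n$. Since $m_n(x)\ge\int_B\phi(x-\theta)\,G(d\theta)>0$, we conclude that $\delta'=\delta^\pi$ almost everywhere. □

3.3. *Admissibility without uniform boundedness.*

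THEOREM 3.5. *Let $G$ be any prior of polynomial growth such that*

$$\int^\infty\frac{r\,dr}{M(r)}=\infty. \tag{10}$$

*Then $\delta^\pi$ is admissible. In particular,* (4) *implies admissibility.*

PROOF. For large $j$ put $w_j=4^j/M(2^{j+2})$. By (10) and the monotonicity of $M$, $\sum w_j=\infty$. Let $\chi_j(\theta)$ equal 1 for $\|\theta\|\le2^j$, equal 0 for $\|\theta\|\ge2^{j+1}$, and be linear in $\|\theta\|$ in between. For each large $n$, choose $n'$ with $W=\sum_{j=n}^{n'}w_j\ge n$, and set

$$g_n=W^{-1}\sum_{j=n}^{n'}w_j\chi_j.$$

We split the integral in (9) into two parts.

First suppose $\|\xi\|\le\|\theta\|/4$. The ball of radius $2\|\xi\|$ about $\theta$ can meet the shell on which $\chi_j$ varies only if $\|\theta\|\le2^{j+2}$. On that shell $\|\nabla g_n\|=w_j2^{-j}/W$. Therefore

$$\omega_{g_n}(\theta,2\|\xi\|)^2\le4\|\xi\|^2W^{-2}\sum_{j=n}^{n'}w_j^24^{-j}\,1\{\|\theta\|\le2^{j+2}\}.$$

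This part of (9) is at most $CW^{-2}\sum_{j=n}^{n'}w_j^24^{-j}M(2^{j+2})=C/W$, which tends to zero.

On the remaining set, the integrand is bounded by $\|\xi\|^21\{\|\theta\|<4\|\xi\|\}$. The integral of this bound is at most $E[\|\xi\|^2M(4\|\xi\|)]<\infty$. The integrand tends to zero pointwise, because $g_n=1$ on the ball of radius $2^n$. Dominated convergence and Lemma 3.4 complete the proof. □

3.4. *Necessary and sufficient conditions.* The next lemma explains the logarithm in (4). In logarithmic coordinates, growth of order $r^2(\log r)^2$ produces a three-dimensional orthant with constant weight, and Brownian motion in three dimensions is transient.

LEMMA 3.6. *Let $G$ satisfy Condition* 3, *with $M(r)<\infty$ for all $r$. Then $G$ has polynomial growth. If* (4) *fails, then $\operatorname{cap}(G)>0$.*

PROOF. *Step* 1: *coordinates.* Apply Result 3.2 to $f_1,\dots,f_N$, $1+f_0$, $1+\|\Theta\|$ and the components of $\Theta$. On each piece substitute $y_i=e^{-t_i}$, with $t\in(0,\infty)^d$. There are vectors $\sigma,\tau,\rho\in\mathbb R^d$, depending on the piece, such that

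$$d\mu\approx e^{\sigma\cdot t-f_0}\,dz\,dt,\qquad 1+f_0\approx e^{\tau\cdot t},\qquad 1+\|\Theta\|\approx e^{\rho\cdot t}. \tag{11}$$

The last two functions are at least 1, so $\tau_i\ge0$ and $\rho_i\ge0$. The monomial form of each component gives $|\partial\Theta_j/\partial t_i|\le C|\Theta_j|$, and hence

$$\|\partial\Theta/\partial t_i\|\le Ce^{\rho\cdot t}. \tag{12}$$

Let $J=\{i:\tau_i=0\}$. For $K\subset J$, let $S_K$ be the part of the piece on which $t_i<1$ for all $i\notin K$. There $f_0$ is bounded, so

$$d\mu\approx\exp\Big(\sum_{i\in K}\sigma_it_i\Big)dz\,dt\qquad\text{on }S_K. \tag{13}$$

If $i\in J$ and $\rho_i=0$, then $\Theta$ is bounded on $S_{\{i\}}$, which must therefore have finite mass. Thus

$$i\in J\text{ and }\rho_i=0\quad\Longrightarrow\quad\sigma_i<0. \tag{14}$$

*Step* 2: *growth.* Suppose $\gamma>0$ satisfies $\sigma_i\le\gamma\rho_i$ for all $i\in J$, and let $K=\{i\in J:\sigma_i=\gamma\rho_i\}$. By (14), $\rho_i>0$ for $i\in K$. By (11), for every $L$ there is a constant $C_L$ with $f_0\ge L\tau\cdot t-C_L$. Taking $L$ large gives, for some $\varepsilon>0$,

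$$e^{\sigma\cdot t-f_0}\le C\exp\Big(\gamma\rho\cdot t-\varepsilon\sum_{i\notin K}t_i\Big).$$

Integrate first over the coordinates in $K$. The set $\{j\le\rho\cdot t<j+1\}$ then has mass at most $Ce^{\gamma j}(1+j)^{(|K|-1)^+}$. Summing over $j\le\log r+C$, the contribution of the piece to $M(r)$ is

$$O\big(r^\gamma(\log r)^{(|K|-1)^+}\big).$$

By (14), every sufficiently large $\gamma$ is allowed, so $G$ has polynomial growth.

Now suppose that (4) fails. Taking $\gamma=2$ shows that some piece has one of the following:

(i) an index $i\in J$ with $\sigma_i>2\rho_i$;

(ii) three indices $i\in J$ with $\sigma_i=2\rho_i$.

Let $K$ now consist of that index or those three indices. Again $\rho_i>0$ for $i\in K$, by (14).

*Step* 3: *capacity.* Let $f$ be a test function in the definition of $\operatorname{cap}(G)$. Put $F=\phi*f$ and $v=F\circ\Theta$. Jensen's inequality gives $\|\nabla F\|^2\le\phi*\|\nabla f\|^2$. Together with (12) and (13), this yields

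$$\int\|\nabla f\|^2m\,dx\ge\int\|\nabla F\|^2\,dG\ge c\int_{S_K}\sum_{i\in K}\Big(\frac{\partial v}{\partial t_i}\Big)^2\exp\Big(\sum_{i\in K}(\sigma_i-2\rho_i)t_i\Big)dz\,dt.$$

Write $(t_i)_{i\in K}=s\zeta$, where $s>0$ and $\zeta$ is a unit vector with positive entries. In case (i), the exponential is at least $cs^2$. In case (ii), it equals 1 and the polar Jacobian is $s^2$. In both cases the last integral is at least

$$c\int\Big[\int_1^\infty s^2\Big(\frac{\partial v}{\partial s}\Big)^2ds\Big]\,d\zeta\,dz\prod_{i\notin K}dt_i,$$

where the outer integral is over a fixed set of positive measure. In case (i), $d\zeta$ is a unit point mass.

As $s\to\infty$, (11) gives $\|\Theta\|\to\infty$, and so $v\to0$. By the Cauchy–Schwarz inequality and $\int_1^\infty s^{-2}ds=1$, the bracket is at least the value of $v^2$ at $s=1$. At $s=1$, the point $\Theta$ lies in a fixed bounded set. On that set

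$$F(\theta)\ge\int_{\|x\|\le1}\phi(\theta-x)\,dx\ge c.$$

None of the constants depends on $f$. Hence $\operatorname{cap}(G)>0$. □

THEOREM 3.7. *Let $G$ satisfy Condition* 3. *The posterior is proper if and only if $M(r)<\infty$ for all $r$. In that case, for any positive definite $\Sigma$ and $Q$, the posterior mean is admissible if and only if $M(r)=O(r^2\log r)$.*

PROOF. Propriety requires $M(r)<\infty$. Conversely, finiteness of $M$ gives polynomial growth by Lemma 3.6, and hence propriety. If (4) holds, apply Theorem 3.5. If it fails, apply Lemma 3.6, Result 3.1 and Lemma 3.3. □

THEOREM 3.8. *In model* (1), *let the hyperparameters be independent, with each $V_s$ satisfying Condition* 1 *and $\beta$ as in Case* 1, 2 *or* 3. *Suppose the posterior is proper. Then, with $\Gamma$ and $\nu$ as in* (5), *the posterior mean is admissible if and only if*

$$\Gamma<1,\qquad\text{or}\qquad\Gamma=1\ \text{ and }\ \nu\le1. \tag{15}$$

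PROOF. By Theorem 2.2, conditions (15) and (4) are equivalent. Sufficiency follows from Theorem 3.5. In Cases 1 and 2, Condition 3 holds with latent variables $\beta$, $V_s$ and $u_{sj}$, so necessity follows from Theorem 3.7.

In Case 3, restrict $\pi(\lambda)$ to $\lambda>\lambda_0$. This gives a prior $G_0\le G$ that satisfies Condition 3. It also satisfies the hypotheses of Theorem 2.2, with the same $\Gamma$ and $\nu$. If (15) fails, Lemma 3.6 gives $\operatorname{cap}(G)\ge\operatorname{cap}(G_0)>0$. Result 3.1 and Lemma 3.3 then give inadmissibility. □

3.5. *Consequences for the common priors.* For the exchangeable model define

$$a^*(u)=\max_{1\le j\le k}\Big\{1+l\Big(k-\frac{j+1}2\Big)-\frac uj\Big\},\qquad 0<u\le1. \tag{16}$$

In particular, $a^*(u)=1-u/k$ when $l=0$, and $a^*(u)=k-u$ when $l=1$.

COROLLARY 3.9. *Consider model* (2) *with $k\ge2$, under Condition* 1 *and with a proper posterior. The following conditions are necessary and sufficient for admissibility.*

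(a) *Case* 1: *$k=2$, $a_2\ge1+l$ and $a_2>1$.*

(b) *Case* 2, *or Case* 3 *with $b>1$: $a_2\ge a^*(1)$.*

(c) *Case* 3 *with $b=1$: either $a_2>a^*(1)$, or $a_2=a^*(1)$ and none of $c_1,\dots,c_k$ is zero.*

(d) *Case* 3 *with $0<b<1$: $a_2\ge a^*(b)$.*

(e) *Case* 3 *with $b=0$: $a_2\ge1+l(k-1)$ and $a_2>1$.*

PROOF. Since $c_1\ge\dots\ge c_k$, we have $\sum_{i=1}^kc_i^+=\max_{0\le j\le k}E_j$. For $u>0$, this is at most $u$ exactly when $a_2\ge a^*(u)$, with equality exactly when $a_2=a^*(u)$. At equality, at most one of $c_1,\dots,c_k$ vanishes, because they are distinct if $l>0$ and all positive if $l=0$. This gives (b) and (d). In (c), the exponent $c_0=0$ already contributes one to $\nu$.

In (a) and (e), $c_0\ge1$. Condition (15) then requires $c_0=1$, $c_1\le0$ and at most one zero exponent. These are the stated conditions. □

Part (a) with $l=0$ is the conjecture following Theorem 3.12 of [2]. Table 1 gives the outcome for the common priors.

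TABLE 1. *Values of $k\ge2$ giving admissibility in model* (2), *when the posterior is proper*

| Prior for $V$ | $\sum_{i=1}^k c_i^+$ | Case 1 | Case 2 | Prior (3) |
|---|---|---|---|---|
| Constant | $k(k+1)/2$ | none | none | none |
| Hierarchical Jeffreys | $\lfloor k^2/4\rfloor/2$ | none | $2,3$ | $2$ |
| Reference (a) | $0$ | none | all | all |
| Reference (b) | $1/2$ | none | all | all |

The two reference priors behave differently in deeper hierarchies.

COROLLARY 3.10. *In model* (1), *give $\beta$ the prior* (3), *and suppose in each case that the posterior is proper.*

(i) *Reference prior* (a) *for every $V_s$ gives admissibility for all $S$.*

(ii) *Reference prior* (b) *for every $V_s$ gives admissibility if and only if $S=1$.*

(iii) *The choice $l=0$, $a_1=a_2=1-1/(2Sk_s)$ for each $V_s$ gives admissibility for all $S$. Lowering $a_2$ for any one matrix gives inadmissibility.*

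PROOF. Prior (3) has $c_0=1/2$, including when $h=1$ and it is constant. In (i), $\Gamma=1/2$. In (ii), $\Gamma=(S+1)/2$ and $\nu=0$. In (iii), $\Gamma=1$ and $\nu=0$, and lowering any $a_2$ increases $\Gamma$. □

Theorem 3.7 also answers the question in [13].

COROLLARY 3.11. *Let $\theta$ be an $m\times k$ matrix, $m>k+1$, with prior density $|\theta^t\theta|^{-(m-k-1)/2}(\operatorname{tr}\theta^t\theta)^{-\gamma/2}$, where $0\le\gamma<k^2+k$. The posterior mean is admissible if and only if $\gamma\ge k^2+k-2$.*

PROOF. The posterior is proper by [13], and Condition 3 holds. By homogeneity, $M(r)=Cr^{k^2+k-\gamma}$. □

3.6. *Priors outside the class.* One might hope to remove Condition 3 from Theorem 3.7. In view of Theorem 3.5, one might also hope to remove boundedness from Brown's theorem, so that recurrence would characterize admissibility for all priors. Both statements are false.

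THEOREM 3.12. *Let $p=1$.*

(a) *There is a prior with $M(r)\approx r^3$ for large $r$ whose posterior mean is admissible.*

(b) *There is a prior with density between $1$ and $1+\theta^2$ such that*

$$\int_1^\infty\frac{dr}{m(r)+m(-r)}=\infty, \tag{17}$$

*so that Brown's diffusion is recurrent, and yet another estimator has strictly smaller risk than $\delta^\pi$ at every $\theta$.*

The proof is in the Appendix. Condition (17) is Brown's integral test in one dimension. Thus part (b) shows that the boundedness hypothesis cannot be dropped from that test, which is Result 3.1 of [2].

## APPENDIX

PROOF OF THEOREM 3.12. (a) Put mass $8^j$ at the point $2^j$, for $j\ge1$. Let $g_n$ be continuous, with values in $[0,1]$, equal to 1 for $|\theta|\le\frac43 2^n$ and to 0 for $|\theta|\ge\frac53 2^n$. At every support point, $\omega_{g_n}(\theta,s)=0$ for $s\le\theta/6$. The integrand in (9) is therefore bounded by the integrable function $\xi^21\{\theta<12|\xi|\}$, and it tends to zero pointwise. Lemma 3.4 applies.

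(b) *The prior.* Take points $x_j$ with $x_{j+1}\ge4x_j$, to be specified below, and define $L_j$ by $P(\xi>L_j)=x_j^{-2}$. Take $x_1$ large enough that $1\le L_j\le x_j/4$ for all $j$. Let

$$\mathcal A=[0,\infty)\setminus\bigcup_j(x_j-L_j,\ x_j+1+L_j),\qquad G(d\theta)=\{1+\theta^21_{\mathcal A}(\theta)\}\,d\theta .$$

Then $m(x)=1+E[(x+\xi)^21_{\mathcal A}(x+\xi)]$. Put $I_j=[x_j,x_j+1]$. If $x\in I_j$ and $x+\xi\in\mathcal A$, then $|\xi|\ge L_j$. Hence

$$1\le m(x)\le1+4(x_j+1)^2x_j^{-2}+2\le20\qquad(x\in I_j). \tag{18}$$

Also $m\le2$ on the negative axis. This proves (17).

Next consider the gap $(x_j+1,x_{j+1})$. The set $\mathcal A$ contains $[x_j+1+L_j,\ x_{j+1}-L_{j+1}]$, an interval of length at least 2 on which $m(x)\ge cx^2$. For $0\le t\le L_j$,

$$m(x_j+1+t)\ge x_j^2\int_{L_j}^{L_j+1}\phi(s-t)\,ds\ge x_j^2e^{L_jt/2}\int_{L_j}^{L_j+1}\phi(s)\,ds\ge ce^{L_jt/2}.$$

In the same way, $m(x_{j+1}-t)\ge ce^{L_{j+1}t/2}$ for $0\le t\le L_{j+1}$. The integral of $1/m$ over the gap is therefore at most $C/L_j$, with $C$ an absolute constant.

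Define

$$\kappa_1=1,\qquad\kappa_{j+1}=4\big(\kappa_j+20\kappa_j^2e^{1+20\kappa_j}\big).$$

Now choose the $x_j$ so large that $x_j\ge\kappa_{j+1}$ and

$$\int_{x_j+1}^{x_{j+1}}\frac{dx}{m(x)}\le\frac2{\kappa_{j+1}}. \tag{19}$$

*The better estimator.* Let $\kappa(x)=0$ for $x<x_1$, let $\kappa(x)=\kappa_j$ on $I_j$, and let

$$\kappa(x)=\Big(\frac4{\kappa_{j+1}}-\int_{x_j+1}^x\frac{dy}{m(y)}\Big)^{-1},\qquad x_j+1<x<x_{j+1}.$$

On this gap $\kappa'=\kappa^2/m$, and by (19) the function rises from $\kappa_{j+1}/4$ to at most $\kappa_{j+1}/2$. Thus $\kappa$ is nondecreasing and $0\le\kappa(x)\le|x|$. Its jump at $x_j$ is at least $\kappa_j/2$, and its jump at $x_j+1$ is $20\kappa_j^2e^{1+20\kappa_j}$.

Put $\delta'=\delta^\pi-\kappa/m$. Fix $\theta$ and let $w(x)=\phi(x-\theta)/m(x)$. Since $\delta^\pi=x+m'/m$, we have $w'=-(\delta^\pi-\theta)w$. The risk of $\delta'$ minus that of $\delta^\pi$ is therefore

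$$\int\frac{\kappa^2w}m\,dx+2\int\kappa w'\,dx=\int\frac{\kappa^2w}m\,dx-2\int w\,d\kappa. \tag{20}$$

All integrals converge and the boundary terms vanish, because $w\le\phi(x-\theta)$ while $\kappa$ and $\delta^\pi$ grow at most linearly.

Each gap contributes $-\int\kappa^2w/m\,dx<0$ to the right side of (20). It remains to show that each $I_j$, including its endpoints, contributes at most zero. For every $s>0$,

$$\int_{I_j}\phi(x-\theta)\,dx\le s^{-1}\phi(x_j-\theta)+e^{1+s}\phi(x_j+1-\theta).$$

Indeed, if $\theta\le x_j-s$, the integrand is at most $\phi(x_j-\theta)e^{-s(x-x_j)}$. Otherwise it is at most $e^{1+s}\phi(x_j+1-\theta)$. Taking $s=20\kappa_j$ and using (18), we obtain

$$\int_{I_j}\frac{\kappa^2w}m\,dx\le\kappa_jw(x_j)+20\kappa_j^2e^{1+20\kappa_j}w(x_j+1)\le2\int_{I_j}w\,d\kappa .$$

Hence (20) is negative for every $\theta$. □

## REFERENCES

[1] Berger, J. O. and Strawderman, W. E. (1996). Choice of hierarchical priors: Admissibility in estimation of normal means. *Ann. Statist.* **24** 931–951.

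[2] Berger, J. O., Strawderman, W. and Tang, D. (2005). Posterior propriety and admissibility of hyperpriors in normal hierarchical models. *Ann. Statist.* **33** 606–646.

[3] Berger, J. O., Sun, D. and Song, C. (2020). An objective prior for hyperparameters in normal hierarchical models. *J. Multivariate Anal.* **178** 104606.

[4] Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. *Ann. Math. Statist.* **22** 22–42.

[5] Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* **42** 855–903. Correction (1973), *Ann. Statist.* **1** 594–596.

[6] Brown, L. D. and Hwang, J. T. (1982). A unified admissibility proof. In *Statistical Decision Theory and Related Topics III* **1** 205–230. Academic Press, New York.

[7] Cluckers, R. and Miller, D. J. (2013). Lebesgue classes and preparation of real constructible functions. *J. Funct. Anal.* **264** 1599–1642. arXiv:1209.3439.

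[8] Eaton, M. L. (2001). Markov chain conditions for admissibility in estimation problems with quadratic loss. In *State of the Art in Probability and Statistics* 223–243. IMS, Beachwood, OH.

[9] Grigor'yan, A. (1999). Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. *Bull. Amer. Math. Soc.* **36** 135–249.

[10] Johnstone, I. and Lalley, S. (1984). On independent statistical decision problems and products of diffusions. *Z. Wahrsch. Verw. Gebiete* **68** 29–47.

[11] Lin, C., Sun, D. and Song, C. (2022). Posterior propriety of an objective prior for generalized hierarchical normal linear models. *Stat. Theory Relat. Fields.* doi:10.1080/24754269.2021.1978206.

[12] Maruyama, Y. and Strawderman, W. E. (2021). A review of Brown 1971 (in)admissibility results under scale mixtures of Gaussian priors. arXiv:2110.01945.

[13] Matsuda, T., Komaki, F. and Strawderman, W. E. (2023). Double shrinkage priors for a normal mean matrix. arXiv:2311.13137.

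[14] Rao, C. R. (1976). Estimation of parameters in a linear model. *Ann. Statist.* **4** 1023–1037.

[15] Roshka, O. (2026). Beyond Brown's radial tests: Admissibility, parabolicity, and a doubling–Poincaré prior that neither test decides. arXiv:2610.34309.

[16] Srinivasan, C. (1981). Admissible generalized Bayes estimators and exterior boundary value problems. *Sankhyā Ser. A* **43** 1–25.

[17] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory.* Cambridge Univ. Press.
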